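# A short proof of Kiem's theorem on the intersection cohomology of GIT quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a weakly balanced action, Kiem identified the intersection cohomology of a GIT quotient with an explicit subspace of the equivariant cohomology of the semistable locus. We give a direct proof, with no desingularization and no induction. The difficult inclusion reduces to the injectivity of $H^*(B\Gamma)\to H^*(B\Gamma^\circ)$ for a stabilizer $\Gamma$.

## 1. The theorem

Cohomology has complex coefficients, dimensions are complex, and sheaves are taken in the analytic topology.

Let a connected reductive group $G$ act linearly on a smooth connected projective variety $M\subset\mathbb P^n$, with at least one stable point. Put $Y=M^{ss}$, let $\phi:Y\to X=M/\!/G$ be the quotient map, and put $d=\dim X=\dim Y-\dim G$. Let $X^s\subset X$ be the image of the stable locus.

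**The hypotheses.** A point $y\in Y$ is *polystable* if its orbit is closed in $Y$. Its stabilizer $G_y$ is then reductive. Write the slice representation as
$$T_yY/T_y(Gy)=\mathbb C^t\oplus W,$$
where $G_y$ acts trivially on $\mathbb C^t$ and $W^{G_y}=0$. Let $\nu$ be the codimension in $W$ of the null cone $\{w:0\in\overline{G_yw}\}$. The action is *almost balanced* if
$$2\nu>\dim W-\dim G_y\quad\text{for every polystable $y$ with }W\neq0. \tag{1}$$
This definition also makes sense for disconnected groups, and when there are no stable points.

Let $\mathcal R$ be a set of representatives for the finitely many conjugacy classes of nontrivial groups $G_y^\circ$, with $y$ polystable. The action is *weakly balanced* if it is almost balanced and so is the action of $N_G(H)/H$ on $M^H$ for every $H\in\mathcal R$. Only the components of $M^H$ that meet $Y$ matter here.

**The subspace.** For $H\in\mathcal R$, choose a connected reductive subgroup $L\subset G$ commuting with $H$, such that $H\times L\to N_G(H)^\circ$ is an isogeny. For each connected component $Z$ of $Y^H$, put
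$$n_Z=\operatorname{codim}_Y GZ-\dim H .$$
We regard $H$ and $L$ as part of the data of $Z$. For an open set $U\subset X$, put $Y_U=\phi^{-1}(U)$ and $Z_U=Z\cap Y_U$. Restriction gives
$$H^*_G(Y_U)\longrightarrow H^*_{H\times L}(Z_U)=H^*_L(Z_U)\otimes H^*(BH). \tag{2}$$
Let $V(U)\subset H_G^*(Y_U)$ consist of the classes whose image lies in $H^*_L(Z_U)\otimes H^{<n_Z}(BH)$ for every $Z$.

**The complexes.** If a group $\Gamma$ acts on a space $Z$ with an invariant map to $X$, let $C_\Gamma(Z)$ be the derived direct image of the constant sheaf under $E\Gamma\times_\Gamma Z\to X$. Put $C=C_G(Y)$, so that $\mathbb H^*(U,C)=H^*_G(Y_U)$. Let $IC$ be the intersection complex of $X$, normalized so that $\mathbb H^*(U,IC)=IH^*(U)$.

> **Theorem** (Kiem [K, Theorem 7.7]). Suppose that the action is almost balanced.
>
> **(a)** There is a unique morphism $\iota:IC\to C$ extending the natural map $\mathbb C\to C$ over $X^s$. For every open $U\subset X$, it induces an injection $IH^*(U)\to H^*_G(Y_U)$.
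>
> **(b)** If the action is weakly balanced, then $\iota(IH^*(U))=V(U)$ for every open $U\subset X$.

Kiem's pull-back $\phi_K^*$ is by construction induced by a morphism as in (a), so it equals $\iota$. His statements about the Kirwan map and the intersection pairing are proved in §6.

**Comparison of notation.** Kiem uses a maximal compact subgroup $K$, its moment map $\mu$, and real dimensions. The groups $K$ and $G$ give the same equivariant cohomology. Polystable orbits are those meeting $\mu^{-1}(0)$, where $G_y=K_y^{\mathbb C}$ and the slice is the symplectic slice. His inequality (5.2) is (1), imposed on each Kirwan stratum of the null cone. Since $H^*_L(Z_U)=H^*_{N_G(H)^\circ/H}(Z_U)$, the space $V(U)$ is that of his Definition 7.5.

Kiem writes one symbol $n_H$ for all components of $Y^H$, but computes it locally. The componentwise reading is necessary. For example, let $\mathbb C^*$ act on $\mathbb P^3\times\mathbb P^3$ with weights $(-1,0,0,1)$ on each factor. Then $n_Z$ takes the values $3$ and $5$, and using either value throughout changes $V(X)$.

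## 2. Earlier proofs and what is new

I know of two earlier proofs.

* Kiem [K, §8] argues by induction along Kirwan's partial desingularization. He uses equivariant Morse theory, the decomposition theorem for each blow-up, spectral sequences for the normal bundle of its centre, and an auxiliary projective cone. He must also show that the blow-ups and the cone remain weakly balanced.
* Kiem and Woolf [KW, Theorem 4.9] interpret (1) as the cosupport axiom, which gives a sheaf-theoretic proof that $\iota(IH^*)\subset V$. For the reverse inclusion they again use induction along a partial desingularization. Their proof also covers symplectic quotients, which we do not treat.

There are related recent results under symmetry hypotheses. The complex $C$ is decomposed explicitly for almost orthogonal stacks in [BDIKP]. Jindal and Neguț [JN] describe the perverse filtration for symmetric quivers by degree bounds.

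**The new contribution is a direct proof of the difficult inclusion $V\subset\iota(IH^*)$.** The space $V$ is the kernel on cohomology of a morphism of semisimple complexes. Such a kernel is controlled by stalks at general points of subvarieties (Lemma 3), and the required stalk map is restriction to a subgroup of finite index. This replaces the whole induction, treats all open sets at once, and proves this inclusion for every almost balanced action.

The other ideas have precedents. Lemma 2 and its use follow the cosupport argument of [KW]; compare also virtual smallness in [MR]. Lemma 1 is a case of results of Kinjo [Kin] and Hennecart [He], which extend the approximation by proper maps in [DM]. We prove it directly, using the flag variety shifting trick (see [MS]). No result of these papers, or of [K], is assumed.

## 3. Standard facts

Facts (F1) and (F3) hold for any reductive group, whether or not there are stable points.

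**(F1) Luna's slice theorem** [L1]. Let $y$ be polystable, with slice $E=\mathbb C^t\oplus W$. Over an analytic neighbourhood of $x=\phi(y)$, the map $\phi$ is equivariantly isomorphic to $G\times_{G_y}E\to E/\!/G_y$ over a neighbourhood of the vertex. The pairs $(G_y,E)$ fall into finitely many conjugacy classes. The points of $X$ in a given class form a locally closed subvariety of dimension $t$, called a *Luna stratum*.

Bounding homogeneous generators of $\mathbb C[E]^{G_y}$ gives a basis of neighbourhoods of the vertex with star-shaped preimages in $E$. Hence restriction to the orbit of $y$ is an isomorphism
$$\mathcal H^k(C)_x\cong H^k(BG_y). \tag{3}$$
In particular $C=\mathbb C=IC$ over $X^s$, which has finite quotient singularities.

**(F2) Luna's finiteness theorem** [L2]. If $E$ is a representation of $G$ and $H\subset G$ is reductive, then $E^H/\!/N_G(H)\to E/\!/G$ is finite.

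Take $E=\mathbb C^{n+1}$, let $Z$ be as in §1, and let $N_Z\subset N_G(H)$ be the finite-index subgroup preserving $Z$. The closure $\bar Z$ is a component of the smooth variety $M^H$. It lies in $\mathbb P(E^H)$, since $H$ is connected and $\bar Z$ contains semistable points. By (F2), the null cones for $N_G(H)$ and $G$ agree on $E^H$. So $Z$ is the semistable locus of $\bar Z$ for both $L$ and $N_Z/H$, and $Z/\!/N_Z\to X$ is finite.

**(F3) Stability on products** [R, Theorem 2.1]. Let $M_1,M_2$ be projective varieties with ample linearized line bundles $\mathcal L_1,\mathcal L_2$. For $a\gg0$, the semistable locus of $\mathcal L_1^a\boxtimes\mathcal L_2$ satisfies
$$M_1^s\times M_2\subset(M_1\times M_2)^{ss}\subset M_1^{ss}\times M_2 .$$
It also contains $M_1^{ss}\times M_2^{ss}$, as one sees by multiplying invariant sections.

**(F4) Local cohomology.** If $\Gamma$ acts on a complex manifold $P$, and $P'$ is an invariant closed analytic subset of codimension at least $c$, then $H^k_\Gamma(P,P\setminus P')=0$ for $k<2c$.

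**(F5) Perverse sheaves** [BBD]. Our complexes are bounded below and have algebraically constructible cohomology sheaves. Write $D_{\le j}$ for the *perverse* truncation of $D$. It is bounded, depends only on the ordinary truncation $\tau_{\le j}D$, and satisfies
$$\dim\operatorname{supp}\mathcal H^k(D_{\le j})\le j-k. \tag{4}$$
A simple perverse sheaf has irreducible support. On a smooth dense open subset $S$ of that support, it is a nonzero local system placed in degree $-\dim S$. The perverse sheaf $IC[d]$ is simple, with endomorphism ring $\mathbb C$.

Call $D$ *semisimple* if $D\cong\bigoplus_j{}^pH^j(D)[-j]$ and every ${}^pH^j(D)$ is semisimple. Equivalently, every $D_{\le j}$ is a finite direct sum of shifted simple perverse sheaves. This property passes to direct summands. For semisimple $D$, the groups $\mathbb H^*(U,D_{\le j})$ form an exhaustive filtration of $\mathbb H^*(U,D)$ by subspaces, with graded pieces $\mathbb H^*(U,{}^pH^j(D)[-j])$.

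The *decomposition theorem* says that $Rf_*\mathbb C$ is semisimple if $f$ is a morphism of projective varieties whose source has finite quotient singularities.

## 4. Three lemmas

In Lemmas 1 and 2, the triple $(H,L,Z)$ is either as in §1 or equal to $(1,G,Y)$. In the latter case $C_L(Z)=C$.

**Lemma 1.** *The complex $C_L(Z)$ is semisimple.*

*Proof.* Fix $m\ge0$. We compute $C_L(Z)$ up to degree $m$ from a projective orbifold.

Embed $L$ in some $SL(E)$ and put $\mathbb P=\mathbb P(\operatorname{Hom}(\mathbb C^r,E))$. Surjective maps are stable, so for large $r$ the complement of $\mathbb P^s$ has codimension greater than $m$. Choose a maximal torus and a Borel subgroup $T\subset B\subset L$, and put $F=\mathbb P\times L/B$.

Only finitely many nontrivial tori $R$ occur as identity components of $T$-stabilizers on $\bar Z\times F$. Choose a character $\chi$ of $T$ such that its line bundle $\mathcal L_\chi$ on $L/B$ is ample and no Weyl conjugate of $\chi$ is trivial on any such $R$. This only requires avoiding finitely many proper subspaces in an open cone. Every component of $(L/B)^R$ contains a $T$-fixed point. Hence $R$ acts nontrivially on the fibre of $\mathcal L_\chi$ at each of its fixed points.

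Let $\tilde Z$ be the semistable locus of $\bar Z\times F$ for $\mathcal O(a)\boxtimes\mathcal O(b)\boxtimes\mathcal L_\chi$, where $a\gg b\gg0$. Applying (F3) twice gives
$$Z\times\mathbb P^s\times L/B\ \subset\ \tilde Z\ \subset\ Z\times F. \tag{5}$$

At a fixed point, $R$ acts on this line bundle by a character $a\alpha+b\beta+\gamma$. Here $\alpha,\beta,\gamma$ range over finite sets independent of $a$ and $b$, and $\gamma\ne0$. For $a\gg b\gg0$ this character is nonzero, so the point is unstable. Every torus is conjugate into $T$, so no nontrivial torus fixes a point of $\tilde Z$.

The reductive stabilizers of the polystable points of $\tilde Z$ are therefore finite, and all points of $\tilde Z$ are stable. Thus $\tilde Z/L$ is projective with finite quotient singularities. Let $f:\tilde Z/L\to X$ be the morphism induced by (5). By (3), applied to $\tilde Z$, we have $C_L(\tilde Z)=Rf_*\mathbb C$. This is semisimple by the decomposition theorem.

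By (5) and (F4), restriction $C_L(Z\times F)\to C_L(\tilde Z)$ is an isomorphism on $\tau_{\le m}$. The ring $H^*(F)$ is generated by Chern classes of linearized line bundles, so Leray–Hirsch gives
$$C_L(Z\times F)\cong C_L(Z)\otimes H^*(F).$$
Hence $\tau_{\le m}C_L(Z)$ is a summand of $\tau_{\le m}Rf_*\mathbb C$. In particular it is constructible, and $C_L(Z)_{\le m}$ is a summand of $(Rf_*\mathbb C)_{\le m}$. Since $m$ was arbitrary, the lemma follows. ∎

**Lemma 2.** *Suppose that the action of $\Gamma=N_Z/H$ on $\bar Z$ is almost balanced. If $Q$ is a simple perverse sheaf and $Q[-j]$ is a summand of $C_L(Z)$, then*
$$j\ge\dim Z-\dim L.$$
*The inequality is strict if $\dim\operatorname{supp}Q<\dim\phi(Z)$.*

*Proof.* Let $i:S\to X$ be the inclusion of a smooth dense open subset of the support on which $Q$ is a shifted local system. Put $s=\dim S$ and $c=\operatorname{codim}_Z(Z\cap\phi^{-1}S)$.

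The summand $Q[-j]$ shows that $\mathcal H^{j-s}(i^!C_L(Z))\neq0$. The stalks of this sheaf are direct limits of the groups $H_L^{j-s}(Z_U,Z_{U\setminus S})$. So (F4) gives $j\ge2c+s$.

By (F2), the preimage of $S$ in $Z/\!/\Gamma$ has dimension at most $s$. Cut it along the Luna strata, and choose a piece $S'$ whose preimage in $Z$ has codimension $c$. Put $s'=\dim S'\le s$. Let $\Gamma_y,t,W,\nu$ be the slice data of this stratum for the action of $\Gamma$.

By (F1), we have $s'\le t$, and every fibre over $S'$ has codimension $t+\nu$ in $Z$. Therefore
$$c=t+\nu-s',\qquad \dim Z-\dim L=t+\dim W-\dim\Gamma_y .$$
Substituting into $j\ge 2c+s'$ gives
$$j-(\dim Z-\dim L)\ \ge\ (t-s')+(2\nu-\dim W+\dim\Gamma_y).$$
Both terms on the right are nonnegative, and by (1) the second is positive unless $W=0$. If both vanish, then $W=0$ and $s\ge s'=t=\dim Z/\!/\Gamma=\dim\phi(Z)$. ∎

**Lemma 3.** *Let $\rho:D\to A$ be a morphism of semisimple complexes on $X$, and let $m$ be an integer. Suppose that for every irreducible closed subvariety $S\subset X$ and every $k>m-\dim S$, the map $\mathcal H^k(D)_x\to\mathcal H^k(A)_x$ is injective for general $x\in S$. Then, for every open $U\subset X$,*
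$$\ker\big(\mathbb H^*(U,D)\to\mathbb H^*(U,A)\big)\subset\mathbb H^*(U,D_{\le m}).$$

*Proof.* We claim that ${}^pH^j(\rho)$ is injective for $j>m$. Otherwise its kernel contains a simple perverse sheaf $Q$, with support $S$. Since $D$ is semisimple, this inclusion lifts to a split injection $Q[-j]\to D_{\le j}$. The composite $Q[-j]\to A_{\le j}\to{}^pH^j(A)[-j]$ is zero, so $Q[-j]\to A$ factors through $A_{\le j-1}$.

Put $k=j-\dim S$ and take $x\in S$ general. Then $\mathcal H^k(Q[-j])_x$ is a nonzero subspace of $\mathcal H^k(D)_x$. But $\mathcal H^k(A_{\le j-1})_x=0$, since by (4) this sheaf has support of dimension less than $\dim S$. So $\rho$ kills that subspace, contrary to the hypothesis. This proves the claim.

Since ${}^pH^j(A)$ is semisimple, ${}^pH^j(\rho)$ is split injective for $j>m$. Thus $\rho$ is injective on the $j$-th graded piece of $\mathbb H^*(U,D)$ for every $j>m$. A class outside $\mathbb H^*(U,D_{\le m})$ has a nonzero leading term in one of these pieces, so its image is nonzero. ∎

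## 5. Proof of the theorem

**Step 1: part (a).** By Lemma 1, $C$ is a sum of shifted simple perverse sheaves $Q[-j]$. Since $C=\mathbb C$ over $X^s$, exactly one summand has support $X$, and it is $IC$. By Lemma 2, all the others have $j>d$. Hence
$$C_{\le d}\cong IC,\qquad \operatorname{Hom}(IC,C)=\operatorname{Hom}(IC,C_{\le d})=\mathbb C .$$
So $\iota$ exists, is unique and is split injective. Its image on cohomology is $\mathbb H^*(U,C_{\le d})$.

**Step 2: $V$ as a kernel.** The map (2) is induced by the restriction morphism
$$C\to C_{H\times L}(Z)=\bigoplus_{k}C_L(Z)\otimes H^k(BH)[-k].$$
Projecting to the terms with $k\ge n_Z$ gives
$$\rho:C\longrightarrow A:=\bigoplus_Z\ \bigoplus_{k\ge n_Z}C_L(Z)\otimes H^k(BH)[-k].$$
These sums are finite in each degree. By definition, $V(U)$ is the kernel of $\rho$ on $\mathbb H^*(U,-)$. By Lemma 1, $A$ is semisimple.

**Step 3: $V(U)\subset\iota(IH^*(U))$.** By Step 1, it suffices to check the hypothesis of Lemma 3 for $\rho$, with $m=d$.

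Let $S\subset X$ be irreducible and closed, and let $k>d-\dim S$. There are finitely many closed sets $\phi(Z)$, so a general $x\in S$ lies only in those that contain $S$. Let $y$ be a polystable point over such an $x$. If $G_y$ is finite, then $\mathcal H^k(C)_x=0$ by (3), and there is nothing to prove.

Otherwise, move $y$ in its orbit so that $H=G_y^\circ$ belongs to $\mathcal R$. Let $Z$ be the component of $Y^H$ through $y$. Then $S\subset\phi(Z)$. A general orbit in $GZ$ has dimension at least $\dim Gy=\dim G-\dim H$, and it lies in a fibre of $\phi$. Hence $\dim GZ\ge\dim S+\dim G-\dim H$, which gives
$$n_Z\le d-\dim S<k. \tag{6}$$

So $\mathcal H^k(A)_x$ contains the summand $\mathcal H^0(C_L(Z))_x\otimes H^k(BH)$. Project to this summand and evaluate at $y$. The composite
$$H^k(BG_y)=\mathcal H^k(C)_x\xrightarrow{\ \rho\ }\mathcal H^k(A)_x\longrightarrow H^k(BH)$$
is restriction from $G_y$ to its finite-index subgroup $H$, and is therefore injective. So $\rho$ is injective on this stalk, as required.

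**Step 4: $\iota(IH^*(U))\subset V(U)$.** Now assume that the action is weakly balanced. Since $GZ$ is the image of $G\times_{N_G(H)^\circ}Z$, we have $\dim GZ\le\dim G-\dim H-\dim L+\dim Z$. Equivalently,
$$n_Z+\dim Z-\dim L\ge d. \tag{7}$$
By Lemma 2 and (7), ${}^pH^j(A)=0$ for $j<d$. Consequently
$$\operatorname{Hom}(IC,A)=\operatorname{Hom}\big(IC[d],{}^pH^d(A)\big).$$
This group is zero, because $IC[d]$ is simple with support $X$, whereas $A$ vanishes on $X^s$. Hence $\rho\iota=0$, which completes the proof. ∎

## 6. The Kirwan map and the intersection pairing

We finish by recovering Proposition 6.2 and the pairing formula in Theorem 5.3 of [K]. Assume that the action is almost balanced.

**The Kirwan map.** Let $\kappa:C\to IC$ be any morphism that is inverse to $\mathbb C\to C$ over $X^s$. The Kirwan map is, by its construction, induced by such a morphism. Then $\kappa\iota\in\operatorname{End}(IC)=\mathbb C$ is the identity over $X^s$, so $\kappa\iota=1$. In the weakly balanced case, $\kappa$ therefore restricts to an isomorphism $V(U)\to IH^*(U)$.

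**The pairing.** Let $\tau\in IH^{2d}(X)$ be the class of a point. We show that, for $\alpha,\beta\in IH^*(X)$ of complementary degrees,
$$\iota(\alpha)\cup\iota(\beta)=\langle\alpha,\beta\rangle\,\iota(\tau).$$

Let $X^\circ$ be the smooth locus of $X^s$, and stratify its complement compatibly with $IC$. On a stratum of dimension $s<d$, the stalks of $IC\otimes IC$ lie in degrees at most $2(d-s-1)$. Hence $\mathbb H^{2d}(X\setminus X^\circ,IC\otimes IC)=0$. It follows that $\alpha\otimes\beta\in\mathbb H^{2d}(X,IC\otimes IC)$ is the image of $\lambda[\mathrm{pt}]\in H_c^{2d}(X^\circ)$ for some $\lambda\in\mathbb C$.

The intersection pairing is induced by a morphism from $IC\otimes IC$ to the shifted dualizing complex that extends multiplication on $X^\circ$ [GM, §5.2]. Thus $\lambda=\langle\alpha,\beta\rangle$. The composite $IC\otimes IC\to C\otimes C\to C$ of $\iota\otimes\iota$ with the cup product also extends multiplication on $X^\circ$. Thus $\iota(\alpha)\cup\iota(\beta)=\lambda\,\iota(\tau)$. ∎
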